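\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{theoremd}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Finite and bounded mapping class orbits]{Finite and bounded mapping class orbits in rank two: an elementary proof}
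\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas, Gupta, Mj and Whang classified the semisimple $\SL_2(\C)$-representations of a positive-genus surface group whose mapping class group orbit is finite or bounded. We give a short, self-contained proof of their classification for every positive genus and any number of punctures. Only nonseparating curves are used. The main step is a self-improving inequality for the determinant, viewed as a quadratic form on $2\times2$ matrices.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

Let $\Sigma$ be a closed oriented surface of genus $g\geq1$ from which $n\geq0$ points have been removed, and put $\pi=\pi_1(\Sigma)$. The conjugacy classes of semisimple representations $\pi\to\SL_2(\C)$ are the points of the character variety $X(\Sigma)$, on which the pure mapping class group $\Mod(\Sigma)$ acts. The purpose of this paper is to give an elementary proof of the three main theorems of Biswas--Gupta--Mj--Whang \cite{bgmw} about this action. In each of them, $\rho:\pi\to\SL_2(\C)$ is a semisimple representation.

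\begin{theorema}
Suppose $g\geq2$. The $\Mod(\Sigma)$-orbit of $\rho$ in $X(\Sigma)$ is finite exactly when $\rho$ has finite image.
\end{theorema}

Genus one has an exceptional family. Let $D_\infty\subset\SL_2(\C)$ be the group of all diagonal and antidiagonal matrices. Following \cite{bgmw}, we call $\rho$ \emph{special dihedral} if it is irreducible, takes values in $D_\infty$, and is diagonal on the complement of some nonseparating simple closed curve.

\begin{theoremb}
Suppose $g=1$. The $\Mod(\Sigma)$-orbit of $\rho$ in $X(\Sigma)$ is finite exactly when $\rho$ has finite image or is conjugate to a special dihedral representation.
\end{theoremb}

A subset of $X(\Sigma)$ is \emph{bounded} if it is relatively compact in the Euclidean topology. A representation is \emph{unitarizable} if it can be conjugated into $\SU(2)$.

\begin{theoremc}
Suppose $g\geq1$. The $\Mod(\Sigma)$-orbit of $\rho$ in $X(\Sigma)$ is bounded exactly when either $\rho$ is unitarizable, or $g=1$ and $\rho$ is conjugate to a special dihedral representation.
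\end{theoremc}

We call a matrix \emph{elliptic} if it is conjugate to an element of $\SU(2)$; this includes $\pm\mathbf1$. A short computation with Dehn twists reduces the ``only if'' parts of the three theorems to the following statement.

\begin{theoremd}
Suppose $g\geq1$, and let $\rho:\pi\to\SL_2(\C)$ be semisimple.
\begin{enumerate}
\item If every nonseparating simple closed curve has elliptic monodromy, then $\rho$ is unitarizable.
\item If every such curve has monodromy of finite order, then $\rho$ has finite image.
\end{enumerate}
\end{theoremd}

Patel--Shankar--Whang \cite[Lemma 2.2 and Theorem 1.2]{psw} reach these conclusions under the hypothesis on \emph{all} simple closed curves, including those around punctures. Most of the work in \cite{bgmw} goes into verifying that stronger hypothesis. It involves four types of curves, an irreducibility criterion, results on the one-holed torus from \cite{dm,twz}, and a geometric study of the two-holed torus (see the remark at the end of Section \ref{sect:5.2}). Other proofs cover special cases. For closed surfaces, Theorem A is deduced in \cite{bgmw} from theorems of Gallo--Kapovich--Marden \cite{gkm} and Previte--Xia \cite{px}. For $g\geq4$, it follows from the Hodge-theoretic work of Landesman--Litt \cite{ll}.

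The proof below uses none of these results, and it never examines the monodromy along a separating curve in order to prove Theorem D. To each suitably embedded graph with two vertices and four edges we attach the real quadratic form $\det(x_1V_1+\dots+x_4V_4)$, where the $V_i$ are the holonomies of the edges. We show that if all these forms are at least $-\mu|x|^2$, then they are all at least $-\frac{4\mu}{4+\mu}|x|^2$. They are therefore positive semidefinite, and unitarity can be read off from matrix entries. The only outside inputs are basic surface topology and basic facts about algebraic integers.

Several ingredients come from earlier work. The Dehn twist computation in Section \ref{sect:4} is essentially that of \cite[Lemma 4.4]{bgmw}. Generators that all cross one fixed loop are used in \cite{psw,maret}. The passage from unitarity to finiteness by Galois conjugation is Vinberg's argument \cite{dm,michel}. It is applied to surface groups in \cite{psw}, where the ending by discreteness is attributed to Esnault.

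Our moves on quadruples of matrices are the Hurwitz moves on unit vectors in a four-dimensional quadratic space; this dictionary is developed by Fan--Whang \cite{fw}. Positivity of Gram matrices along braid orbits was studied by Dubrovin--Mazzocco \cite{dm} for three vectors, and by Michel \cite{michel} and Stefanov \cite{stefanov} for finite orbits. The idea of shrinking the coefficients of a linear combination by Hurwitz moves appears in Lewis--Reiner \cite{lr}. The new ingredient here is the averaging argument of Proposition \ref{positive}, which we have not found in the literature.

\medskip
\noindent{\bf Organization of the paper.}
Section \ref{sect:2} sets up the loops and graphs that we use and recalls a lemma on traces. Section \ref{sect:3} shows that special dihedral representations have finite orbit in genus one. Section \ref{sect:4} contains the Dehn twist computation. In Section \ref{sect:5} we prove Theorem D and deduce Theorems A, B and C.

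\section{Background}\label{sect:2}

A \emph{curve} is a simple closed curve, and $\tw_a$ is the Dehn twist along $a$. Paths are composed from left to right. The trace of the monodromy along a curve is a continuous function on $X(\Sigma)$. A semisimple representation in $\SL_2(\C)$ is either irreducible or conjugate to a diagonal one.

\subsection{Generators}\label{sect:2.1}

\begin{lemma}\label{gens}
Let $a$ be a nonseparating simple loop at the base point $*$. There are simple loops $b_1,\dots,b_m$, with $m\geq2$, such that:
\begin{enumerate}
\item the loops $a,b_1,\dots,b_m$ generate $\pi$ and meet one another only at $*$;
\item each $b_i$ leaves $*$ on the left of $a$ and returns on the right of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Form the closed surface of genus $g$ by gluing opposite sides of a $4g$-gon. The sides become $2g$ loops at one vertex, and any two of them cross there. Call one of them $a$, and orient the others so that (2) holds. Add $n+1$ parallel copies of one of the others, and puncture $n$ of the resulting bigons. Every complementary region is a disk or a once-punctured disk, so the loops generate $\pi$. This proves the lemma for one loop $a$. Any two nonseparating simple loops differ by a homeomorphism of $\Sigma$ \cite[Section 1.3]{fm}, so it holds for all of them.
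\end{proof}

We number the $b_i$ in the counterclockwise order in which they leave $*$, starting from $a$. Given a representation $\rho$, we write
$$A=\rho(a),\qquad B_i=\rho(b_i)=\begin{bmatrix}p_i&q_i\\ r_i&s_i\end{bmatrix}.$$
Since $b_i$ crosses $a$ once, it is nonseparating. Its images under the powers of $\tw_a$ are nonseparating curves freely homotopic to the loops $a^kb_i$, $k\in\Z$.

\subsection{Frames}\label{sect:2.2}

\begin{definition}
A \emph{frame} is a graph embedded in $\Sigma$ with two vertices $P,Q$ and four labelled edges $e_1,e_2,e_3,e_4$ running from $P$ to $Q$, which occur in this counterclockwise cyclic order at both vertices.
\end{definition}

Choose a path $\alpha$ from $*$ to $P$ and a path $\beta$ from $Q$ to $*$. The \emph{holonomies} of the frame are the matrices $V_i=\rho(\alpha e_i\beta)$. Other choices of paths replace $(V_i)$ by $(MV_iN)$ with $M,N\in\SL_2(\C)$.

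\begin{lemma}\label{frames}
Let $(V_1,V_2,V_3,V_4)$ be the holonomies of a frame.
\begin{enumerate}
\item For $i\neq j$, the matrix $V_iV_j^{-1}$ is the monodromy along a nonseparating curve.
\item $(V_2,V_3,V_4,V_1)$ are the holonomies of a frame.
\item If $W=V_1V_2^{-1}$ and $k\in\Z$, then $(V_1,V_2,W^kV_3,W^kV_4)$ are the holonomies of a frame.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the simple loop $e_ie_j^{-1}$. At $P$, its left side is the sector running counterclockwise from $e_i$ to $e_j$. At $Q$, it is the sector running counterclockwise from $e_j$ to $e_i$. Each remaining edge therefore joins one side of the loop to the other, which gives (1). For (2), relabel the edges.

For (3), note that $e_3$ and $e_4$ both leave $\gamma=e_1e_2^{-1}$ on its right and return on its left. Push $\gamma$ slightly to its right. The resulting curve misses $e_1$ and $e_2$, and it crosses each of $e_3,e_4$ once, near $P$ and in the same direction. A suitable power of the twist along this curve takes the frame to a frame whose edges are homotopic, with fixed endpoints, to $e_1,e_2,\gamma^ke_3,\gamma^ke_4$.
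\end{proof}

\begin{lemma}\label{pairs}
In the notation of Section \ref{sect:2.1}, let $i<j$. For some $\epsilon\in\{0,1\}$, the matrices $\mathbf1,A,B_i,A^\epsilon B_j$, taken in some order, are the holonomies of a frame.
\end{lemma}

\begin{proof}
Write $c^+$ and $c^-$ for the outgoing and incoming ends of a loop $c$. The counterclockwise order of the ends at $*$ is one of
$$(a^+,b_i^+,b_j^+,a^-,b_i^-,b_j^-),\qquad (a^+,b_i^+,b_j^+,a^-,b_j^-,b_i^-).$$
In the first case, split $*$ into a vertex $P$ carrying the outgoing ends and a vertex $Q$ carrying the incoming ends, joined by a short edge. This gives a frame with holonomies $(\mathbf1,A,B_i,B_j)$.

In the second case, replace $b_j$ by the simple loop $c$ that first runs along the left side of $a$ and then follows $b_j$. It is homotopic to $ab_j$, and the order of the ends becomes $(a^+,c^+,b_i^+,a^-,c^-,b_i^-)$. The first case now gives a frame with holonomies $(\mathbf1,A,AB_j,B_i)$.
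\end{proof}

\subsection{Traces}\label{sect:2.3}

The next lemma is classical.

\begin{lemma}\label{integral}
Let $X_1,\dots,X_l\in\SL_2(\C)$, and suppose that all $\tr X_i$ and $\tr(X_iX_j^{-1})$ are algebraic integers. Then the traces of all elements of $\langle X_1,\dots,X_l\rangle$ are algebraic integers lying in one number field.
\end{lemma}

\begin{proof}
The given traces generate a ring $R$ that is finitely generated as a $\Z$-module. The identity $X+X^{-1}=\tr(X)\mathbf1$, applied to $X_i$ and to $X_iX_j^{-1}$, gives
\begin{gather*}
X_i^{-1}=\tr(X_i)\mathbf1-X_i,\qquad X_i^2=\tr(X_i)X_i-\mathbf1,\\
X_iX_j+X_jX_i=\tr(X_j)X_i+\tr(X_i)X_j-\tr(X_iX_j^{-1})\mathbf1.
\end{gather*}
These rules rewrite every word as an $R$-linear combination of the $2^l$ products $X_{i_1}\cdots X_{i_k}$ with $i_1<\dots<i_k$. So the group lies in a ring $\Lambda$ of matrices that is finitely generated as a $\Z$-module. Every element of $\Lambda$ is integral over $\Z$, and hence so are its eigenvalues. Thus $\tr\Lambda$ is a finitely generated additive group of algebraic integers.
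\end{proof}

\section{Special dihedral representations}\label{sect:3}

\begin{proposition}\label{dihedral}
If $g=1$ and $\rho$ is special dihedral, then the $\Mod(\Sigma)$-orbit of $\rho$ in $X(\Sigma)$ is finite.
\end{proposition}

\begin{proof}
Write $\pi=\langle x,y,c_1,\dots,c_n\mid[x,y]c_1\cdots c_n\rangle$, with $c_i$ a loop around the $i$th puncture. Each $c_i$ can be freely homotoped off any given curve, and the diagonal subgroup is normal in $D_\infty$. Hence $\rho(c_i)$ is diagonal.

Let $\rho'=\rho\circ\phi$, where $\phi$ is an automorphism of $\pi$ induced by a pure mapping class. Then $\rho'(c_i)$ is conjugate to $\rho(c_i)$ in $D_\infty$, so it equals $\rho(c_i)^{\pm1}$. Since $\rho'$ is irreducible, one of $\rho'(x),\rho'(y)$ is antidiagonal. Conjugating by a diagonal matrix, we make it equal to $J=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$ without changing the $\rho'(c_i)$. The other is $D$ or $DJ$ for some diagonal $D$. Since $[D,J]=[DJ,J]=D^2$, the defining relation gives $D^{\pm2}=\rho'(c_1\cdots c_n)$. This leaves finitely many possibilities for $\rho'$.
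\end{proof}

\section{Analysis of Dehn twists}\label{sect:4}

We use the following observation. Let $\lambda\in\C^\times$ and $(p,s)\neq(0,0)$.
\begin{quote}
$(*)$ If the set $\{p\lambda^k+s\lambda^{-k}:k\in\Z\}$ is bounded, then $|\lambda|=1$. If it is finite, then $\lambda$ is a root of unity.
\end{quote}
For the first assertion, let $k\to\pm\infty$. For the second, each $\lambda^k$ is a root of one of finitely many nonzero polynomials $pz^2-tz+s$.

\begin{proposition}\label{twists}
Let $\rho$ be semisimple, with bounded (respectively, finite) $\Mod(\Sigma)$-orbit. If $g=1$, assume that $\rho$ is not conjugate to a special dihedral representation. Then the monodromy along every nonseparating curve $a$ is elliptic (respectively, of finite order).
\end{proposition}

\begin{proof}
Put the base point on $a$ and use the notation of Section \ref{sect:2.1}. For each $i$, the set $\{\tr(A^kB_i):k\in\Z\}$ is bounded (respectively, finite).

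Suppose that $A$ is not diagonalizable, say $A=\pm\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$. Then $\tr(A^kB_i)=\pm(p_i+s_i+kr_i)$, so every $r_i$ vanishes. Thus $\rho$ is reducible, and therefore diagonalizable. This is a contradiction.

We may therefore take $A=\diag(\lambda,\lambda^{-1})$, and we may assume $\lambda\neq\pm1$. Now $\tr(A^kB_i)=p_i\lambda^k+s_i\lambda^{-k}$, so $(*)$ finishes the proof unless every $B_i$ is antidiagonal. In that case $\rho$ is irreducible and takes values in $D_\infty$. The composite $\pi\to D_\infty\to\Z/2\Z$ agrees on generators with the mod $2$ intersection number with $a$. Hence $\rho$ is diagonal on $\Sigma\setminus a$, say $\rho=\chi\oplus\chi^{-1}$ there. So $\rho$ is special dihedral, and $g\geq2$ by hypothesis.

Since $\Sigma\setminus a$ has positive genus, it contains a pair of pants bounded by a parallel copy of $a$ and two curves $u_1,u_2$ that are nonseparating in $\Sigma\setminus a$. Choose a curve $w_i\subset\Sigma\setminus a$ crossing $u_i$ once. The traces along the images of $w_i$ under the powers of $\tw_{u_i}$ are
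$$\chi(w_i)\chi(u_i)^k+\chi(w_i)^{-1}\chi(u_i)^{-k},\qquad k\in\Z.$$
By $(*)$, each $\chi(u_i)$ has modulus one (respectively, is a root of unity). The same then holds for $\lambda$, which equals $\chi(u_1)\chi(u_2)$ for suitable orientations.
\end{proof}

\section{Proof of the main results}\label{sect:5}

\subsection{A positivity criterion}\label{sect:5.1}

\begin{lemma}\label{sector}
Let $\omega\in\C$ have modulus one, and let $z\in\R\omega+\R$. There are $k\in\Z$ and $y_1,y_2\in\R$ with
$$\omega^kz=y_1\omega+y_2,\qquad y_1^2+y_2^2\leq|z|^2.$$
\end{lemma}

\begin{proof}
If $\omega$ is real, take $k=y_1=0$ and $y_2=z$. Otherwise we may assume $\operatorname{Re}\omega\geq0$, because the statement is unchanged when $\omega$ is replaced by $-\omega$. The rotations of the sector $\R_{\geq0}\,\omega+\R_{\geq0}$ by the powers of $\omega$ cover the plane. So $\omega^kz=y_1\omega+y_2$ for some $k$ and some $y_1,y_2\geq0$. Then $|z|^2=y_1^2+y_2^2+2y_1y_2\operatorname{Re}\omega\geq y_1^2+y_2^2$.
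\end{proof}

\begin{proposition}\label{positive}
Suppose that every nonseparating curve has elliptic monodromy under $\rho$. Then, for every frame, the determinant is real and nonnegative on the real linear span of the holonomies.
\end{proposition}

\begin{proof}
For a frame $F$ with holonomies $V_1,\dots,V_4$ and for $x\in\R^4$, put
$$\Delta_F(x)=\det\Big(\sum_ix_iV_i\Big)=|x|^2+\sum_{i<j}t_{ij}x_ix_j,\qquad t_{ij}=t_{ji}=\tr(V_iV_j^{-1}).$$
By Lemma \ref{frames}(1), every $t_{ij}$ lies in $[-2,2]$. So the forms $\Delta_F$ are real, and there is a least number $\mu\geq0$ such that
\begin{equation}\label{mu}
\Delta_F(x)\geq-\mu|x|^2\qquad\text{for all frames $F$ and all $x\in\R^4$.}
\end{equation}
We must show that $\mu=0$.

Fix $F$ and $x$. The matrix $W=V_1V_2^{-1}$ is conjugate to $\diag(\omega,\bar\omega)$ with $|\omega|=1$. Apply Lemma \ref{sector} to $z=x_1\omega+x_2$, for which $|z|^2=x_1^2+x_2^2+t_{12}x_1x_2$. The resulting equation and its complex conjugate give $W^k(x_1W+x_2\mathbf1)=y_1W+y_2\mathbf1$. Multiplying by $V_2$ on the right, we get
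$$W^k(x_1V_1+x_2V_2)=y_1V_1+y_2V_2.$$
Let $F'$ be the frame with holonomies $(V_1,V_2,W^kV_3,W^kV_4)$ provided by Lemma \ref{frames}(3). Since $\det W=1$, we obtain from \eqref{mu} that
$$\Delta_F(x)=\Delta_{F'}(y_1,y_2,x_3,x_4)\geq-\mu\,(y_1^2+y_2^2+x_3^2+x_4^2)\geq-\mu\,(|x|^2+t_{12}x_1x_2).$$

By Lemma \ref{frames}(2), the same inequality holds with the pair $12$ replaced by $23$, $34$ or $41$. Adding the four inequalities gives
$$4\Delta_F(x)\geq-4\mu|x|^2-\mu N,\qquad N=t_{12}x_1x_2+t_{23}x_2x_3+t_{34}x_3x_4+t_{41}x_4x_1.$$
On the other hand $N\leq\Delta_F(x)$, because $|t_{13}|,|t_{24}|\leq2$ and
$$\Delta_F(x)-N=(x_1^2+t_{13}x_1x_3+x_3^2)+(x_2^2+t_{24}x_2x_4+x_4^2).$$
Hence $(4+\mu)\Delta_F(x)\geq-4\mu|x|^2$. Thus \eqref{mu} holds with $4\mu/(4+\mu)$ in place of $\mu$, and minimality forces $\mu=0$.
\end{proof}

\subsection{Proof of Theorem D(1)}\label{sect:5.2}

By Lemma \ref{gens}, $\pi$ is generated by nonseparating simple loops. If $\rho$ is diagonal, these generators map into $\SU(2)$ and we are done. So let $\rho$ be irreducible, and choose a nonseparating simple loop $a$ with $A\neq\pm\mathbf1$. After conjugation, $A=\diag(\lambda,\bar\lambda)$ with $|\lambda|=1$ and $\lambda\notin\R$. We use the notation of Section \ref{sect:2.1}.

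The traces $\tr B_i=p_i+s_i$ and $\tr(AB_i)=\lambda p_i+\bar\lambda s_i$ are real. So $p_i-\bar s_i$ and $\lambda(p_i-\bar s_i)$ are both real, which means that
\begin{equation}\label{diagonal}
s_i=\bar p_i.
\end{equation}
In particular, the diagonal parts of $B_i$ and $AB_i$ lie in $\R\mathbf1+\R A$.

Let $i<j$, and take the frame of Lemma \ref{pairs}. The real span of its holonomies contains the antidiagonal parts of $B_i$ and $A^\epsilon B_j$. By Proposition \ref{positive}, for all real $x,y$ the number
$$(xq_i+y\lambda^\epsilon q_j)(xr_i+y\bar\lambda^\epsilon r_j)=q_ir_i\,x^2+(\xi+\eta)\,xy+q_jr_j\,y^2$$
is real and nonpositive, where $\xi=\bar\lambda^\epsilon q_ir_j$ and $\eta=\lambda^\epsilon q_jr_i$. Therefore the three coefficients are real, the outer two are nonpositive, and
$$(\xi+\eta)^2\leq4q_ir_iq_jr_j=4\xi\eta.$$
So $\xi$ and $\eta$ are the roots of a real quadratic with nonpositive discriminant, and $\eta=\bar\xi$. Since $m\geq2$, we have shown that
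\begin{equation}\label{hermitian}
q_ir_i\leq0\quad\text{and}\quad q_ir_j=\overline{q_jr_i}\qquad\text{for all $i,j$.}
\end{equation}

As $\rho$ is irreducible, there are indices with $q_i\neq0$ and $r_j\neq0$. By \eqref{hermitian} we have $r_i\neq0$, and so $q_ir_i<0$. Conjugating by a positive diagonal matrix, which preserves $A$, \eqref{diagonal} and \eqref{hermitian}, we arrange that $r_i=-\bar q_i$. For every $k$ we then have $q_ir_k=\overline{q_kr_i}=-q_i\bar q_k$, so $r_k=-\bar q_k$. Together with \eqref{diagonal}, this says that all the generators $A,B_1,\dots,B_m$ lie in $\SU(2)$.\qed

\begin{remark}
For the twice-punctured torus, Theorem D(1) is \cite[Proposition 5.4]{bgmw}. In the arXiv text, its proof rests on Claim 1 there: if $X,Y$ are rotations of hyperbolic space with intersecting axes, then the axis of $XYX$ leaves the plane of those axes unless $X$ is a half-turn. That claim does not hold as stated. Viewing $X,Y$ as unit quaternions, the identity $XYX=\tr(XY)X-Y^{-1}$ shows that the axis of $XYX$ always lies in that plane. The argument above establishes the proposition without the claim.
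\end{remark}

\subsection{Proof of Theorem D(2)}\label{sect:5.3}

The trace along any nonseparating curve is a sum of two roots of unity, hence an algebraic integer. Take generators as in Section \ref{sect:2.1}. By Lemmas \ref{pairs} and \ref{frames}(1), Lemma \ref{integral} applies to each triple $A,B_i,A^\epsilon B_j$ with $i<j$. So $\tr(B_iB_j^{-1})$ is an algebraic integer. Lemma \ref{integral} now applies to $A,B_1,\dots,B_m$, and shows that all traces of $\rho$ are algebraic integers in one number field $K$.

Every embedding $K\to\C$ extends to a field automorphism $\sigma$ of $\C$. The representation $\sigma\circ\rho$ is again semisimple, with monodromy of finite order along nonseparating curves. By Theorem D(1) it is unitarizable. Hence all Galois conjugates of all traces of $\rho$ lie in $[-2,2]$. Only finitely many algebraic integers in $K$ have this property.

So $\rho(\pi)$ is conjugate to a subgroup of $\SU(2)$ with finitely many traces. The identity is the only element of $\SU(2)$ of trace $2$, so this subgroup is discrete. Since $\SU(2)$ is compact, it is finite.\qed

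\subsection{Proofs of Theorems A, B and C}\label{sect:5.4}

Suppose that the orbit of $\rho$ is bounded (respectively, finite), and exclude the case in which $g=1$ and $\rho$ is conjugate to a special dihedral representation. By Proposition \ref{twists} and Theorem D, $\rho$ is unitarizable (respectively, has finite image).

Conversely, precomposition with an automorphism of $\pi$ does not change the image of $\rho$. If this image is a finite group $G$, the orbit lies in the image of the finite set $\Hom(\pi,G)$ in $X(\Sigma)$. If $\rho$ is unitarizable, the orbit lies in the image of the compact set $\Hom(\pi,\SU(2))$. If $g=1$ and $\rho$ is conjugate to a special dihedral representation, the orbit is finite, and hence bounded, by Proposition \ref{dihedral}.\qed

\begin{thebibliography}{99}

\bibitem{bgmw} I. Biswas, S. Gupta, M. Mj and J. P. Whang, \emph{Surface group representations in $\SL_2(\C)$ with finite mapping class orbits}, arXiv:1707.00071.

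\bibitem{dm} B. Dubrovin and M. Mazzocco, \emph{Monodromy of certain Painlev\'e-VI transcendents and reflection groups}, Invent. Math. 141 (2000), 55--147.

\bibitem{fw} Y.-W. Fan and J. P. Whang, \emph{Surfaces, braids, Stokes matrices, and points on spheres}, arXiv:2009.07104.

\bibitem{fm} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{gkm} D. Gallo, M. Kapovich and A. Marden, \emph{The monodromy groups of Schwarzian equations on closed Riemann surfaces}, Ann. of Math. 151 (2000), 625--704.

\bibitem{ll} A. Landesman and D. Litt, \emph{Canonical representations of surface groups}, arXiv:2205.15352.

\bibitem{lr} J. B. Lewis and V. Reiner, \emph{Circuits and Hurwitz action in finite root systems}, arXiv:1603.05969.

\bibitem{maret} A. Maret, \emph{Totally elliptic surface group representations}, arXiv:2411.19748.

\bibitem{michel} J. Michel, \emph{Hurwitz action on tuples of Euclidean reflections}, arXiv:math/0410313.

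\bibitem{psw} A. Patel, A. N. Shankar and J. P. Whang, \emph{The rank two $p$-curvature conjecture on generic curves}, arXiv:1811.04538.

\bibitem{px} J. P. Previte and E. Z. Xia, \emph{Topological dynamics on moduli spaces II}, Trans. Amer. Math. Soc. 354 (2002), 2475--2494.

\bibitem{stefanov} A. Stefanov, \emph{Finite orbits of the braid group action on sets of reflections}, arXiv:math-ph/0409026.

\bibitem{twz} S. P. Tan, Y. L. Wong and Y. Zhang, \emph{End invariants for $\SL(2,\C)$ characters of the one-holed torus}, Amer. J. Math. 130 (2008), 385--412.

\end{thebibliography}

\end{document}
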